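\documentclass[11pt,a4paper]{article}
\usepackage[left=3cm, right=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Rem}{Remark}
\newtheorem{Prop}{Proposition}
\newtheorem{Asm}{Assumption}

\newcommand{\FM}[1]{d_\mathrm{FM}\left(#1\right)}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title{Stochastic extinction:\\ a short proof of convergence in distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Benaïm, Hahn and Tough on the limiting law of a Markov process that approaches an extinction set. The hypotheses and the conclusion are unchanged, including the case where the limit is a mixture. The idea is to compare each trajectory with the distribution carried by the piece of the extinction set that it eventually approaches. The weights of the mixture are then exact from the outset, and the theorem reduces to one estimate. The same estimate identifies the limiting law conditionally on any event of positive probability.
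\end{abstract}

\section{Introduction}

Many Markov processes are drawn towards a closed subset $M_0$ of their state space without ever reaching it. For population models, $M_0$ consists of the states in which some species is absent~\cite{HN18}. For the noisy Lorenz system, it is an invariant axis~\cite{CZH21}. The theory of stochastic persistence and extinction~\cite{Ben18,HN18,NN26} provides criteria for $d(X_t,M_0)\to0$ almost surely. This alone does not determine the limit of the law of $X_t$, as shown by the example in~\cite[Sec.~3]{BHT26}.

Benaïm, Hahn and Tough~\cite[Thm.~2]{BHT26} recently found a general condition that does. Suppose that $M_0$ is made of closed pieces $M_0^1,\ldots,M_0^n$ and that the process started in $M_0^i$ converges in law to $\mu_0^i$, uniformly on suitable compact sets. Under tightness, separation and Feller hypotheses, they show that the law of $X_t$ tends to a mixture of the $\mu_0^i$. The weight of $\mu_0^i$ is the probability of approaching $M_0^i$. \\

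In this article, we prove their theorem at full strength by a simpler argument. The proof in~\cite{BHT26}, which is to our knowledge the only earlier one, sorts trajectories by their \emph{current position}. It builds disjoint neighbourhoods $U_i$ of compact parts of the $M_0^i$, bounds the probability of lying outside all of them, shows from above and below that the probability of lying in $U_i$ is close to the $i$-th weight, and compares the resulting approximate mixture with the true one. This takes three lemmas and four claims.

We sort trajectories by their \emph{destination}, that is, by the index $I$ of the piece they approach. The mixture is exactly $\EE[\mu_0^I]$, so there are no weights to estimate and no neighbourhoods to build or separate. What remains is to observe that the trajectory eventually avoids any compact set disjoint from $M_0^I$. We apply this to a set of states from which a given test function is badly approximated. None of the three lemmas is needed. The only tools are compactness, Fatou's lemma, dominated convergence and the fact that bounded Lipschitz functions determine convergence in distribution.

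Several ingredients come from earlier work. The combination of tightness, the Feller property and locally uniform convergence on the boundary goes back to Hening and Nguyen~\cite[Thm.~1.1~(iii)]{HN18b}, who treat food chains with one limiting distribution. It was adapted to other food chains in~\cite{BBN20,Bou21}. From~\cite{BHT26} we keep the decomposition $t=kT+s$, with $s$ in a fixed window of length $T$, and the observation that tightness makes the possible destinations almost surely exclusive. Our contribution is the direct comparison with $\mu_0^I$, which replaces the rest of their argument. \\

Section~\ref{sec:main} states the theorem. Section~\ref{sec:application} gives a conditional version that follows from the new argument. The proofs are in Section~\ref{sec:proofs}.

\section{Main result}\label{sec:main}

Let $(X_t)_{t\ge0}$ be a time-homogeneous Markov process on a Polish space $(M,d)$. We write $X^x_t$ for the process started at $x$, $\delta_xP_t$ for its law at time $t$, and $P_tf(x)=\EE[f(X^x_t)]$. The set of Borel probability measures on $E\subset M$ is denoted by $\mathcal P(E)$. Theorems~\ref{thm:single} and~\ref{thm:main} are those of~\cite{BHT26}, with the same numbering.

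\begin{Def}
Let $\mathrm{BL}_1$ be the set of $1$-Lipschitz functions $f:M\to[-1,1]$. For $\mu,\nu\in\mathcal P(M)$, the \emph{Fortet-Mourier distance} is
$$
\FM{\mu,\nu}=\sup_{f\in\mathrm{BL}_1}|\mu(f)-\nu(f)|.
$$
\end{Def}

The following continuity hypothesis is in force in all the statements below.

\begin{Asm}\label{asm:Feller}
For each bounded continuous $f:M\to\mathbb R$, the function $(t,y)\mapsto P_tf(y)$ is continuous on $\mathbb R_+\times M$.
\end{Asm}

We begin with the case of one limiting distribution.

\begin{Thm}[\cite{BHT26}]\label{thm:single}
Let $x\in M$, let $M_0\subset M$ be closed and let $\mu_0\in\mathcal P(M_0)$. Suppose that Assumption~\ref{asm:Feller} and the following conditions hold.
\begin{enumerate}[label=(\Alph*\textsubscript{\theThm}), start=2]
\item The sequence $(X^x_{kT})_{k\ge1}$ is tight for some $T>0$.
\item Almost surely, $d(X^x_t,M_0)\to0$ as $t\to+\infty$.
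\item As $t\to+\infty$, $\FM{\delta_yP_t,\mu_0}\to0$ uniformly for $y$ in compact subsets of $M_0$.
\end{enumerate}
Then the law of $X^x_t$ converges weakly to $\mu_0$.
\end{Thm}

The main theorem allows several limiting distributions. It also asks for uniformity only on a chosen family of compact sets witnessing tightness.

\begin{Thm}[\cite{BHT26}]\label{thm:main}
Let $x\in M$. For $i=1,\ldots,n$, let $M_0^i\subset M$ be closed, let $\mu_0^i\in\mathcal P(M_0^i)$ and consider the event
$$
\mathcal A_i^x=\Big\{\lim_{t\to+\infty}d(X^x_t,M_0^i)=0\Big\}.
$$
Suppose that Assumption~\ref{asm:Feller} and the following conditions hold.
\begin{enumerate}[label=(\Alph*\textsubscript{\theThm}), start=2]
\item\label{asm:tight} There are $T>0$ and compact sets $(K_\delta)_{\delta>0}$ such that
$$
\PP(X^x_{kT}\notin K_\delta)\le\delta\quad\text{for all }k\ge1\text{ and }\delta>0.
$$
\item\label{asm:pieces} One has $\sum_{i=1}^n\PP(\mathcal A_i^x)=1$, and $M_0^i\cap M_0^j\cap K_\delta=\emptyset$ whenever $i\ne j$ and $\delta>0$.
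\item\label{asm:uniform} For each $i$ and each $\delta>0$, $\FM{\delta_yP_t,\mu_0^i}\to0$ as $t\to+\infty$, uniformly for $y\in K_\delta\cap M_0^i$.
\end{enumerate}
Then the law of $X^x_t$ converges weakly to $\sum_{i=1}^n\PP(\mathcal A_i^x)\,\mu_0^i$.
\end{Thm}

\begin{Rem}
\begin{enumerate}[label=(\roman*)]
\item Theorem~\ref{thm:single} follows by taking $n=1$. Tightness supplies the sets $K_\delta$, and each $K_\delta\cap M_0$ is a compact subset of $M_0$.
\item The Lyapunov and Doeblin criterion~\cite[Thm.~3]{BHT26} and its applications use Theorem~\ref{thm:main} only through its statement. We do not revisit their derivation.
\end{enumerate}
\end{Rem}

\section{Application to conditional laws}\label{sec:application}

The form of the limit suggests that $\mu_0^i$ describes the trajectories that approach $M_0^i$. For two competing species, for instance, one expects to see the stationary law of the first species when the second is known to die out. The statement of Theorem~\ref{thm:main} concerns only the average over these scenarios. Our proof keeps track of each of them and gives the following.

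\begin{Prop}\label{prop:conditional}
In the setting of Theorem~\ref{thm:main}, let $G$ be any event with $\PP(G)>0$. The conditional law of $X^x_t$ given $G$ converges weakly to
$$
\sum_{i=1}^n\PP(\mathcal A_i^x\mid G)\,\mu_0^i.
$$
In particular, if $\PP(\mathcal A_i^x)>0$, the law of $X^x_t$ given $\mathcal A_i^x$ converges weakly to $\mu_0^i$.
\end{Prop}

In other words, the convergence in Theorem~\ref{thm:main} is stable in the sense of Rényi~\cite{Ren63}.

\section{Proofs}\label{sec:proofs}

We use the portmanteau theorem in the following form~\cite[Thm.~11.3.3]{Dud02}: probability measures $\nu_t$ on $M$ converge weakly to a probability measure $\nu$ as soon as $\nu_t(f)\to\nu(f)$ for each $f\in\mathrm{BL}_1$. A \emph{limit point} of a sequence means the limit of a subsequence.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $Y_k=X^x_{kT}$. Since $M_0^i$ is closed,
\begin{equation}\label{eq:limit_points}
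\text{on }\mathcal A_i^x,\text{ every limit point of }(Y_k)_{k\ge1}\text{ lies in }M_0^i.
\end{equation}

\textbf{Step 1: the destination is well defined.} Let $i\ne j$ and $\delta>0$. On $\mathcal A_i^x\cap\mathcal A_j^x$, by~\eqref{eq:limit_points} and~\ref{asm:pieces}, the sequence $(Y_k)$ has no limit point in the compact set $K_\delta$, so it visits $K_\delta$ only finitely often. Fatou's lemma and~\ref{asm:tight} give
$$
\PP(\mathcal A_i^x\cap\mathcal A_j^x)\le\liminf_{k\to+\infty}\PP(Y_k\notin K_\delta)\le\delta.
$$
These intersections are therefore null. As $\sum_i\PP(\mathcal A_i^x)=1$, almost surely exactly one of the events $\mathcal A_i^x$ occurs. Call its index $I$. It remains to show that, for each $f\in\mathrm{BL}_1$,
$$
\lim_{t\to+\infty}P_tf(x)=\sum_{i=1}^n\PP(\mathcal A_i^x)\,\mu_0^i(f)=\EE[\mu_0^I(f)].
$$

\textbf{Step 2: comparison with the destination.} Fix $f\in\mathrm{BL}_1$ and $\delta>0$. By~\ref{asm:uniform}, we can choose $S>0$ so large that, for every $i$, the set
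$$
B_i=\big\{y\in K_\delta:\ |P_sf(y)-\mu_0^i(f)|\ge\delta\text{ for some }s\in[S,S+T]\big\}
$$
is disjoint from $M_0^i$. This set is compact: by Assumption~\ref{asm:Feller}, it is the projection of a closed subset of $[S,S+T]\times K_\delta$. By~\eqref{eq:limit_points}, almost surely $(Y_k)$ has no limit point in $B_I$, so it visits $B_I$ only finitely often. Hence $\PP(Y_k\in B_I)\to0$ by dominated convergence.

Write $t\ge S+T$ as $t=kT+s$ with $k\ge1$ an integer and $s\in[S,S+T)$. The Markov property gives $P_tf(x)=\EE[P_sf(Y_k)]$. The quantity $|P_sf(Y_k)-\mu_0^I(f)|$ is at most $\delta$ when $Y_k\in K_\delta\setminus B_I$, and at most $2$ otherwise. Therefore
\begin{equation}\label{eq:estimate}
\begin{aligned}
\big|P_tf(x)-\EE[\mu_0^I(f)]\big|
&\le\EE\big|P_sf(Y_k)-\mu_0^I(f)\big|\\
&\le\delta+2\,\PP(Y_k\notin K_\delta)+2\,\PP(Y_k\in B_I).
\end{aligned}
\end{equation}
As $t\to+\infty$ we have $k\to+\infty$, so by~\ref{asm:tight} the upper limit of the right-hand side is at most $3\delta$. Since $\delta$ is arbitrary, the theorem follows.
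\end{proof}

\begin{Rem}
The index $I$ depends on the whole future of the trajectory. This causes no difficulty, because the Markov property enters only through the identity $P_tf(x)=\EE[P_sf(Y_k)]$, in which $I$ does not appear.
\end{Rem}

The conditional version needs one more standard fact, Lévy's upward theorem~\cite[Thm.~14.2]{Wil91}: if $\sigma$-fields $\mathcal F_k$ increase and generate $\mathcal F_\infty$, then $\PP(G\mid\mathcal F_k)\to\PP(G\mid\mathcal F_\infty)$ in $L^1$ for every event $G$.

\begin{proof}[Proof of Proposition~\ref{prop:conditional}]
Keep $f$, $\delta$ and $t=kT+s$ as in Step~2. Let $\mathcal F_k=\sigma(X^x_u:u\le kT)$ and $\mathcal F_\infty=\sigma(X^x_u:u\ge0)$, and set $Z_k=\PP(G\mid\mathcal F_k)$ for $k\le\infty$. Then $\EE[1_Gf(X^x_t)]=\EE[Z_\infty f(X^x_t)]$, while the Markov property gives
$$
\EE[Z_kf(X^x_t)]=\EE[Z_kP_sf(Y_k)]=\EE[1_GP_sf(Y_k)].
$$
Consequently
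$$
\big|\EE[1_Gf(X^x_t)]-\EE[1_G\,\mu_0^I(f)]\big|\le\EE|Z_\infty-Z_k|+\EE\big|P_sf(Y_k)-\mu_0^I(f)\big|.
$$
As $t\to+\infty$, the first term tends to $0$ by Lévy's theorem, and the second has upper limit at most $3\delta$ by~\eqref{eq:estimate}. Letting $\delta\to0$ and dividing by $\PP(G)$ proves the first assertion. For the second, take $G=\mathcal A_i^x$ and recall from Step~1 that $\PP(\mathcal A_j^x\cap\mathcal A_i^x)=0$ for $j\ne i$.
\end{proof}

\end{document}
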